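\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Relations that make a group algebra zero]
{How can one tell that a single relation\\ makes a group algebra zero?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When does an element of a group algebra $kG$ with two or more terms
generate the whole algebra as a two-sided ideal?
G.\,M.\,Bergman showed that such an element exists, for suitable $k$,
if some $g\neq 1$ has finite order modulo $[g,G]$, or if some $g$
commutes with a conjugate other than itself.
The latter happens in every nonabelian solvable group.

We give a simpler proof, which treats the ideal as a linear span.
Bergman's two theorems on binomials come from solving one recurrence
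on $G$, and the case of commuting conjugates from a one-line identity.
The same viewpoint reduces to one paragraph the proof that the groups
admitting no such element are defined by universal sentences.
\end{abstract}
\maketitle

\section{Starting point: the ideal as a linear span}\label{S.intro}

We begin with the property in question.
Ideals are two-sided, and $(r)$ is the ideal generated by $r$.

\begin{definition}[\cite{B}]\label{D.res}
Let $\mathcal K$ be a class of fields.
A group $G$ is \emph{$\mathcal K$-resistant} if $(r)\neq kG$ whenever
$k\in\mathcal K$ and $r\in kG$ has at least two nonzero coefficients.
When $\mathcal K$ consists of all fields, we say \emph{resistant}.
\end{definition}

Write $[g,h]=g^{-1}h^{-1}gh$, and let $[g,G]$ be the subgroup generated
by all $[g,h]$ with $h\in G$; it is normal in $G$.
The main result of \cite{B} is

\begin{theorem}[Bergman]\label{T.main}
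Either of the following conditions prevents a group $G$ from being
resistant.\\[.3em]
\textup{(a)} Some $g\neq1$ has image of finite order in $G/[g,G]$.\\[.3em]
\textup{(b)} Some $g$ commutes with a conjugate $h^{-1}gh\neq g$.\\[.3em]
Every nonabelian solvable group satisfies~\textup{(b)}.
\end{theorem}

This is obtained in \cite{B} from sharper statements about binomials
and trinomials, which we shall also prove in full.
I know of no proofs of them other than the original ones.

The ideal $(r)$ is the $k$-span of the elements $urv$ $(u,v\in G)$.
So by linear algebra, exactly one of two things happens.
Either there is an identity
\begin{equation}\label{d.identity}
\textstyle\sum_j d_j\,u_j\,r\,v_j\ =\ 1
\qquad(d_j\in k,\ \ u_j,v_j\in G),
\end{equation}
and $(r)=kG$; or there is a function $\lambda:G\to k$ whose linear
extension satisfies
\begin{equation}\label{d.lambda}
\lambda(1)=1,\qquad \lambda(urv)=0\quad(u,v\in G),
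\end{equation}
and $(r)$ is proper.
In \S\ref{S.bi} we solve~\eqref{d.lambda} for binomials.
In \S\ref{S.tri} we write down an identity for a trinomial, and finish
the proof of Theorem~\ref{T.main}.
In \S\ref{S.univ}, which is not needed for that theorem, we
move~\eqref{d.identity} from one group to another, and so obtain
Bergman's axiomatization of resistance.
No outside result is used in the proofs.

\section{When does a binomial generate a proper ideal?}\label{S.bi}

Up to a unit factor, a binomial has the form $g-c$, with $g\neq1$ and
$c\neq0$.
We treat finite and infinite order modulo $[g,G]$ together, by recording
infinite order as $0$.
Empty products are allowed below.

\begin{theorem}\label{T.bi}
Let $g\in G$, let $S$ be its conjugacy class, and define $n\geq0$ by
\[
\{m\in\Z\mid g^m\in[g,G]\}\ =\ n\Z .
\]
\textup{(i)} The sums $\sum\varepsilon_i$ arising from relations
$s_1^{\varepsilon_1}\cdots s_N^{\varepsilon_N}=1$
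$(s_i\in S,\ \varepsilon_i=\pm1)$ are exactly the multiples of $n$.\\[.3em]
\textup{(ii)} So are the differences $M-M'$ arising from relations
$s_1\cdots s_M=t_1\cdots t_{M'}$ $(s_i,t_j\in S)$.\\[.3em]
\textup{(iii)} For a nonzero element $c$ of a field $k$, the ideal
$(g-c)$ of $kG$ is proper if and only if $c^n=1$.
\end{theorem}

\begin{proof}
Let $W_m$ be the set of products
$s_1^{\varepsilon_1}\cdots s_N^{\varepsilon_N}$ with
$\sum\varepsilon_i=m$; thus $W_m=g^mW_0$.
Since $xS=Sx$ for every $x\in G$, the sets $S$ and $S^{-1}$ commute.
Hence
\begin{equation}\label{d.W}
W_m=\bigcup_{M-M'=m}S^M(S^{-1})^{M'},
\qquad
W_0=\bigcup_{M\geq0}(S^{-1}S)^M=[g,G].
\end{equation}
(For the last equality, note that $S^{-1}S$ is closed under inverses,
contains every $[g,h]$, and lies in $[g,G]$ because
$s^{-1}t=(g^{-1}s)^{-1}(g^{-1}t)$.)
So $W_m$ is the coset $g^m[g,G]$, which contains $1$ if and only if
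$m\in n\Z$.
By the definition of $W_m$ this is~(i), and by~\eqref{d.W} it is~(ii).

For~(iii), we have $u(g-c)v=xs-cx$ with $x=uv$ and $s=v^{-1}gv$.
Thus~\eqref{d.lambda} is the recurrence
\begin{equation}\label{d.rec}
\lambda(1)=1,\qquad\lambda(xs)=c\,\lambda(x)\quad(x\in G,\ s\in S).
\end{equation}
Any solution takes the value $c^m$ on $W_m$; as $1\in W_n$, this forces
$c^n=1$.
Conversely, if $c^n=1$, let $\lambda$ be $c^m$ on $W_m$ for each $m$,
and $0$ elsewhere.
This is unambiguous, since the cosets $W_m$ and $W_{m'}$ meet only when
$m-m'\in n\Z$.
It satisfies~\eqref{d.rec}, since $x\in W_m$ if and only if
$xs\in W_{m+1}$.
\end{proof}

If $g\neq1$ and $n>0$, the binomial $g-2$ therefore generates all of
$\Q G$.
This proves case~(a) of Theorem~\ref{T.main}.

\medskip
Remarks: Theorem~\ref{T.bi} contains Theorems~3 and~4 of \cite{B}.
The first of these asserts the equivalence of five conditions:
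that $g$ has infinite order modulo $[g,G]$;
that the sums in~(i) all vanish;
that the differences in~(ii) all vanish;
that $(g-c)$ is proper for all $k$ and $c\neq0$;
and that it is proper for some $c$ of infinite multiplicative order,
or for elements $c$ of infinitely many finite orders.
By Theorem~\ref{T.bi}, each says that $n=0$.
The second is the case $n>0$, with the statement that each of
(i)--(iii) determines $n$.
For~(iii), this holds because exactly $n$ complex numbers satisfy $c^n=1$.

In \cite{B}, the case $n=0$ is proved by seven implications, and the
case $n>0$ is then sketched separately.
Properness is shown there by viewing the group algebra of $G/[g,G]$ as
a free module over a central Laurent polynomial ring, and forming a
tensor product.
Here the recurrence~\eqref{d.rec} gives both directions for all $n$,
and no algebra or module has to be constructed.
The equation $SS^{-1}=S^{-1}S$ is a form of Bergman's rule for
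interchanging adjacent factors, and replaces his recursive rearrangement.

(The function $\lambda$ is a character of the normal closure of $g$,
extended by zero.
For free abelian groups of finite rank, the description of proper
binomial ideals by characters of subgroups is due to Eisenbud and
Sturmfels \cite[Theorem~2.1]{ES}.
Bergman credits Dave Witte Morris with the properness argument for free
nilpotent groups.)

\section{An identity for trinomials}\label{S.tri}

Let $f,g,h\in G$, with $f$ commuting with $g$, and put $r=1+h-f$.
Then
\begin{equation}\label{d.comm}
gr-rg\ =\ gh-hg\ =\ hg\,([g,h]-1).
\end{equation}
Under condition~(b) of Theorem~\ref{T.main}, we may take
$f=[g,h]=g^{-1}(h^{-1}gh)\neq1$.
Then $[g,h]-1=h-r$, and~\eqref{d.comm} becomes
\begin{equation}\label{d.unit}
hgh\ =\ gr-rg+hg\,r .
\end{equation}
The left side is a unit, so $(r)=kG$ for every field $k$.
Moreover $r$ has three distinct terms, since $1\neq f$, and these two
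elements commute with $g$ while $h$ does not.
This proves case~(b), with the same trinomial as in
\cite[Corollary~7]{B}.

Bergman deduces that case from a more general statement
\cite[Theorem~6]{B}.
The identity~\eqref{d.unit} lets us bypass it, but we include it for
completeness.
The choice of $r$ is his, and so in substance is the following proof.

\begin{theorem}\label{T.tri}
If $f\neq1$ commutes with $g$ and lies in the normal closure of $[g,h]$,
then $r=1+h-f$ has three distinct terms, and $(r)=kG$ for every field $k$.
\end{theorem}

\begin{proof}
Since $f\neq1$, we have $[g,h]\neq1$, so the terms are distinct as before.
The normal subgroup $\{x\in G\mid x-1\in(r)\}$ contains $[g,h]$
by~\eqref{d.comm}, hence contains $f$.
So $(r)$ contains the unit $h=r+(f-1)$.
\end{proof}

It remains to treat solvable groups.
An extremal choice removes the division into cases made in
\cite[Corollary~8]{B}.

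\begin{proposition}\label{P.solv}
Every nonabelian solvable group $G$ satisfies condition~\textup{(b)} of
Theorem~\ref{T.main}.
\end{proposition}

\begin{proof}
For $x\neq1$, let $d(x)$ be the largest $i$ such that $x$ lies in the
$i$-th derived subgroup of $G$.
Choose noncommuting $g,h$ with $d(g)+d(h)$ as large as possible, named
so that $d(g)\geq d(h)$.
Then $d([g,h])>d(h)$, so by maximality $g$ commutes with $[g,h]$, and
hence with $g\,[g,h]=h^{-1}gh\neq g$.
\end{proof}

The proof of Theorem~\ref{T.main} is now complete.

\section{Universal sentences for resistance}\label{S.univ}

Bergman also shows that resistance can be expressed without mention of
fields \cite[Theorem~15]{B}.
His proof enumerates the possible patterns of cancellation
in~\eqref{d.identity}, using sentences with both group and field
variables.
It then puts these sentences in conjunctive normal form, separates the
two kinds of variable, and eliminates the field variables.
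All of these steps can be omitted if we hold the coefficients of one
identity fixed, and vary only the group.

By a \emph{clause} we shall mean a universally quantified finite
disjunction of equations and negated equations between group words.

\begin{theorem}\label{T.univ}
For every class $\mathcal K$ of fields, the $\mathcal K$-resistant
groups are exactly the groups satisfying a certain set of clauses.
\end{theorem}

\begin{proof}
Take all clauses that hold in every $\mathcal K$-resistant group.
We must show that a group $G$ which is not $\mathcal K$-resistant
violates one of them.
Choose $k\in\mathcal K$ and $r=\sum_{i=1}^m c_i\,g_i\in kG$
satisfying an identity~\eqref{d.identity}, with $m\geq2$, the $c_i$
nonzero and the $g_i$ distinct.
Let $\Phi(x_i,y_j,z_j)$ be the conjunction of the conditions
$x_i\neq x_{i'}$ $(i\neq i')$ and of all those equations among the
finitely many words $1$ and $y_jx_iz_j$ that hold at $(g_i,u_j,v_j)$.
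If $\Phi$ holds at a tuple $(g'_i,u'_j,v'_j)$ in a group $H$, then
\[
1\mapsto1,\qquad u_j\,g_i\,v_j\mapsto u'_j\,g'_i\,v'_j
\]
is a well-defined map from a subset of $G$ to $H$.
Its linear extension carries~\eqref{d.identity} to
$\sum_j d_j\,u'_j\,r'\,v'_j=1$, where $r'=\sum_i c_i\,g'_i\in kH$ again
has $m$ terms.
So $H$ is not $\mathcal K$-resistant.
Thus the clause asserting that $\Phi$ never holds is in our set, and
$G$ violates it.
\end{proof}

(Taking all the universal sentences true in a class, and testing them on
a finite part of a structure, is the classical method of diagrams, as in
the {\L}o\'s--Tarski theorem; see \cite{H}.)

Closure of the class of $\mathcal K$-resistant groups under subgroups,
direct and inverse limits, and ultraproducts follows from
Theorem~\ref{T.univ} by standard preservation theorems, as in
\cite[Corollary~16]{B}.
Nothing here settles the question that motivated \cite{B}, whether free
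groups are resistant.

\begin{thebibliography}{9}

\bibitem{B} George M. Bergman,
\emph{Which group algebras cannot be made zero by imposing a single
non-monomial relation?},
Comm. Algebra \textbf{49} (2021) 3760--3776.
Results are numbered as in the final preprint,
\url{https://arxiv.org/abs/1905.12704}.

\bibitem{ES} David Eisenbud and Bernd Sturmfels,
\emph{Binomial ideals},
Duke Math. J. \textbf{84} (1996) 1--45.

\bibitem{H} Wilfrid Hodges,
\emph{Model theory},
Encyclopedia of Mathematics and its Applications, 42,
Cambridge University Press, 1993.

\end{thebibliography}
\end{document}
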